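# On moderates, extremists and consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Deffuant model of opinion formation on $\mathbb Z^d$ and on nonamenable Cayley graphs. For every confidence bound above $1/2$, we show that agreement between neighbors forces all opinions to converge almost surely to one limit. For uniform initial opinions, such convergence holds on every $\mathbb Z^d$ when the bound is at least $3/4$, and when it exceeds $1/2+o(1)$ as $d\to\infty$. On regular trees of large degree it holds for every bound above the conjectured critical value $1/2$.

## 1. Introduction

Each vertex $x$ of an infinite graph holds an opinion $\eta_t(x)\in[0,1]$, and edges ring at the times of independent Poisson processes. If the two opinions on a ringing edge differ by at most $\theta$, each moves toward the other by a fraction $\mu\le1/2$ of their difference. Otherwise the edge is "blocked" and nothing happens. This is the model of Deffuant, Neau, Amblard and Weisbuch [5]. In this introduction, the initial opinions are i.i.d. and uniform.

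There is *weak consensus* if the difference across every edge tends to $0$, a.s., and *strong consensus* if all opinions converge to a common limit, a.s. Does strong consensus occur on $\mathbb Z^d$, $d\ge2$, for any $\theta<1$? Can neighbors agree more and more closely while their shared opinion wanders forever? How large must $\theta$ be?

We answer the first question positively in every dimension. We answer the second negatively for all $\theta>1/2$, so the two kinds of consensus coincide in this range. Our answer to the third is partial. We prove strong consensus on $\mathbb Z^d$ if
$$\theta\ge \frac34-\frac{\mu}{20}\qquad\text{or}\qquad \theta>\frac12+C\sqrt{\frac{\log d}{\mu d}},$$
and on regular trees of large degree for all $\theta>1/2$ and all $\mu$.

The problem and our method have the following background.

(i) On the basis of simulations, Fortunato [9] conjectured that consensus sets in at $\theta=1/2$, whatever the graph; see also [3]. Lanchier [16] and Häggström [13] proved this for $\mathbb Z$. The mean-field model is treated in [12], and finite graphs in [17].

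(ii) For $d\ge2$, the best result known to us is that of Häggström and Hirscher [14], who proved weak consensus for $\theta>3/4$. Strong consensus was left open, as was every smaller value of $\theta$. The distinction between the two notions is real: with opinions on a circle, one can hold without the other [10]. For $\theta=1$ no edge is blocked, and the model is the linear averaging process [1]. In that case Gantert and Vilkas [11] proved convergence in $L^2$, and Elboim, Peres and Peretz [7] proved a.s. convergence; see also [20]. These proofs use the independence of the averaging weights and the initial opinions, which fails for $\theta<1$.

(iii) Billey, Burdzy, Pal and Sagan [2] studied a linear model of mass redistribution, the meteor process. We borrow two ideas from them. Two mass configurations driven by the same clocks cannot move apart in $L^1$. Second moments of the mass can be computed from a pair of "weakly interacting mathematical particles" (WIMPs), a device that also appears in [1, 8].

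The link between (iii) and our nonlinear model is that an opinion in $(1-\theta,\theta)$ can interact with every other opinion. Call such opinions moderate. A smooth function of the opinion that is supported on moderate values vanishes at both ends of every blocked edge. It is therefore redistributed like mass, as if no edge were blocked, up to an error whose total is finite. Composing a solution with a function of this kind is familiar from renormalized solutions of partial differential equations [6]. To pass from convergence in probability to a.s. convergence, we adapt De Giorgi's iteration [4] to Poisson clocks.

Section 2 defines the model and the WIMPs. Section 3 proves a dichotomy for convergence in probability on any Cayley graph. Section 4 contains the main theorem, the a.s. version of this dichotomy on $\mathbb Z^d$. The bounds on $\theta$ are derived in Section 5, and Section 6 deals with nonamenable graphs.

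## 2. Preliminaries

Throughout, $G$ is a Cayley graph of an infinite, finitely generated group, with identity $o$ and degree $k$. The main example is $\mathbb Z^d$, with $k=2d$. We write $x\sim y$ for neighbors and $B_n$ for the ball of radius $n$ about $o$. Constants $c,C\in(0,\infty)$ may change from line to line.

Fix $\mu\in(0,1/2]$ and $\theta=1/2+\delta$ with $0<\delta\le1/2$. We work with the centered opinions
$$\xi_t(x)=\eta_t(x)-1/2\in[-1/2,1/2],$$
whose moderate values form the interval $I=(-\delta,\delta)$. The initial opinions are i.i.d., and we always assume that
$$m:=\mathbb E\,\xi_0(o)\in I .$$
For the uniform law, $m=0$.

Each edge has an independent Poisson clock of rate $1$. An edge with opinions $a,b$ is *open* if $|a-b|\le\theta$, and *blocked* otherwise. When an open edge rings, its opinions become
$$a'=(1-\mu)a+\mu b,\qquad b'=(1-\mu)b+\mu a .$$
An edge is *finally blocked* if it is blocked at all large times. Since $|a|,|b|\le 1/2$,
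$$\text{a blocked edge has one opinion above }\delta\text{ and the other below }-\delta. \tag{2.1}$$

The probability that some self-avoiding path of $n$ edges from $o$ rings at decreasing times in $[0,t]$ is at most
$$(kt)^n/n!. \tag{2.2}$$
Hence the process is well defined, and $\xi_t(o)$ can be computed inside $B_n$, except on an event of probability at most (2.2). We realize each clock as the union of two clocks of rate $1/2$, one for each endpoint. The process is then an equivariant function of i.i.d. vertex labels, so it is translation invariant and ergodic.

By translation invariance, $o$ and its neighbors contribute equally to the expected change caused by rings at $o$. So for bounded $f$, with $a=\xi_t(o)$ and $b=\xi_t(y)$,
$$\frac{d}{dt}\mathbb E f(\xi_t(o))=\frac12\sum_{y\sim o}\mathbb E\big[f(a')+f(b')-f(a)-f(b);\ oy\text{ open}\big]. \tag{2.3}$$
Thus $\mathbb E\xi_t(o)=m$ for all $t$, and $\mathbb Ef(\xi_t(o))$ is nonincreasing for convex $f$. Put
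$$v_t=\mathbb E\,\xi_t(o)^2,\qquad \Gamma_t(x)=\sum_{y\sim x}(\xi_t(x)-\xi_t(y))^2\,\mathbf 1_{\{xy\text{ open}\}} .$$
Taking $f(z)=z^2$ gives the energy identity that underlies [14]:
$$v_t'=-\mu(1-\mu)\,\mathbb E\Gamma_t(o),\qquad\text{so}\qquad\int_0^\infty\mathbb E\Gamma_t(o)\,dt<\infty. \tag{2.4}$$

Let $\mathcal G$ be the set of $C^2$ functions on $\mathbb R$ that vanish outside $I$. Fix $w\in\mathcal G$ that is positive on $I$ and attains its maximum value $1$ only at $m$.

**Definition 2.1.** The *averaging process* $M_t$ uses the same clocks and the same update as $\xi_t$, but treats every edge as open.

Fix $T<t$. Start two particles at $o$, and read the rings backward from time $t$ to time $T$. Whenever an edge at its current position rings, a particle crosses it with probability $\mu$, using a fresh coin. These particles are the *WIMPs*. Let $Z,Z'$ be their final positions.

**Remark 2.2.** Given the clocks, $Z$ and $Z'$ are independent with a common law $q$. Each update is a symmetric matrix, so
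$$M_t(o)=\sum_xq(x)M_T(x).$$
The vector $q$ is independent of everything up to time $T$. It is distributed as the averaging process started from a unit mass at $o$ and run for time $t-T$. This dual process is the "sharing a drink" procedure of [13], except that we do not skip the rings of blocked edges.

## 3. Basic properties and convergence in probability

We begin with the dichotomy, and leave the elementary properties of trajectories to the end of the section.

**Theorem 3.1.** *Exactly one of the following holds as $t\to\infty$.*

(A) *$\xi_t(o)\to m$ in probability.*

(B) *$g(\xi_t(o))\to0$ in probability for every $g\in\mathcal G$.*

*Case* (A) *holds if and only if*
$$\mathbb E|\xi_t(o)|<\delta\quad\text{for some }t\ge0. \tag{3.1}$$

*Proof.* *Step 1.* Fix $g\in\mathcal G$ and $T\ge0$. Let $M_t$, $t\ge T$, be the averaging process with $M_T=g(\xi_T)$. When an open edge rings, Taylor's formula gives
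$$|g(a')-(1-\mu)g(a)-\mu g(b)|\le\tfrac12\mu(1-\mu)\|g''\|_\infty(a-b)^2, \tag{3.2}$$
and similarly at the other endpoint. When a blocked edge rings, $g(\xi)$ is zero at both endpoints before and after the ring, by (2.1). In that case it obeys the averaging rule exactly.

Let $\Delta=g(\xi)-M$. Averaging does not increase $|\Delta(x)|+|\Delta(y)|$. Hence a ring of $xy$ increases this sum by at most $\mu(1-\mu)\|g''\|_\infty(a-b)^2\mathbf 1_{\{xy\text{ open}\}}$. The analogue of (2.3) for the pair $(\xi,M)$, together with (2.4), yields
$$\mathbb E|g(\xi_t(o))-M_t(o)|\le\tfrac12\|g''\|_\infty(v_T-v_t). \tag{3.3}$$

*Step 2.* We show that $M_t(o)\to\mathbb Eg(\xi_T(o))$ in $L^2$. Estimates of this kind appear in [7, 11].

Let $h(t-T)=\mathbb P(Z=Z')=\mathbb E\sum_xq(x)^2$. Put $q_*=\max q$ and $n=\lceil2/q_*\rceil\le3/q_*$. A self-avoiding path of $n$ edges starting at a maximum of $q$ contains a vertex where $q\le q_*/2$. By the Cauchy–Schwarz inequality,
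$$\sum_{\text{edges }xy}(q(x)-q(y))^2\ge\frac{q_*^3}{12}\ge\frac1{12}\Big(\sum_xq(x)^2\Big)^3 .$$
The derivative $h'$ is $-2\mu(1-\mu)$ times the expectation of the left side. Hence $h'\le-\mu h^3/12$, and $h\to0$.

Let $R(z)=\operatorname{Cov}(M_T(o),M_T(z))$. By (2.2), $R(z)\to0$ as $z\to\infty$. By Remark 2.2,
$$\mathbb EM_t(o)=\mathbb Eg(\xi_T(o)),\qquad \operatorname{Var}M_t(o)=\mathbb E\,R(Z^{-1}Z').$$
For each $z$,
$$\mathbb P(Z^{-1}Z'=z)=\mathbb E\sum_xq(x)q(xz)\le h(t-T).$$
So the variance tends to $0$.

*Step 3.* Since $v_t$ converges, (3.3) shows that $\mathbb Eg(\xi_t(o))$ has a limit $c_g$. Letting first $t\to\infty$ and then $T\to\infty$, we see that $g(\xi_t(o))\to c_g$ in $L^1$.

If all $c_g$ vanish, we have (B). Otherwise, let $\nu$ be any subsequential limit of the laws of $\xi_t(o)$. Each $g\in\mathcal G$ equals $c_g$, $\nu$-a.s. Some $c_g$ is nonzero, so $\nu(I)=1$. Since $\mathcal G$ separates the points of $I$, $\nu$ is a point mass. Its mean is $m$, which proves (A).

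Finally, $\mathbb E|\xi_t(o)|$ is nonincreasing. Its limit is $|m|<\delta$ in case (A), and at least $\delta$ in case (B). ∎

Part (i) of the next proposition is known; see [13, 14].

**Proposition 3.2.** (i) *Almost surely, the jumps of each $\xi_t(x)$ tend to $0$, and every edge either is finally blocked or has a difference that tends to $0$. In particular,* (A) *implies weak consensus.*

(ii) *Suppose that $w(\xi_t(o))$ converges a.s. In case* (A), *$\xi_t(x)\to m$ for all $x$, a.s. In case* (B), *almost surely, every $x$ satisfies*
$$\liminf_{t\to\infty}\xi_t(x)\ge\delta\qquad\text{or}\qquad\limsup_{t\to\infty}\xi_t(x)\le-\delta, \tag{3.4}$$
*and there are finally blocked edges.*

*Proof.* (i) By (2.4), the sum of the squared jumps of $\xi_t(x)$ has finite expectation. So the jumps tend to $0$.

Fix an edge $xy$ and $\varepsilon\in(0,\theta)$. Given the past, the next ring among the edges meeting $x$ or $y$ is at $xy$ with probability $1/(2k-1)$. If the difference across $xy$ lay in $[\varepsilon,\theta]$ at arbitrarily large times, the conditional Borel–Cantelli lemma would give infinitely many jumps of size at least $\mu\varepsilon$. So the difference eventually avoids $[\varepsilon,\theta]$. Since its jumps tend to $0$, it eventually stays on one side of this interval.

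(ii) The limit of $w(\xi_t(x))$ is $1$ in case (A), which forces $\xi_t(x)\to m$. In case (B) the limit is $0$, so $\liminf|\xi_t(x)|\ge\delta$. The jumps tend to $0$, and (3.4) follows.

The event that all vertices satisfy the first alternative in (3.4) has probability $0$ or $1$. The latter would give $m\ge\delta$. The second alternative is treated in the same way. So, a.s., some edge has endpoints of different types, and by (i) it is finally blocked. ∎

## 4. Strong consensus on lattices

In this section $G=\mathbb Z^d$, $d\ge1$.

**Theorem 4.1.** *If* (3.1) *holds, then $\xi_t(x)\to m$ for all $x\in\mathbb Z^d$, a.s. If* (3.1) *fails, then almost surely every vertex satisfies* (3.4) *and there are finally blocked edges. In particular, weak consensus, strong consensus and* (3.1) *are equivalent.*

By Proposition 3.2, it suffices to prove that $w(\xi_t(o))$ converges a.s. The main tool is a local estimate: if the opinions at scale $r$ are close on average to a moderate value, then the opinion at $o$ is close to that value at times of order $r^2$.

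For $r\ge1$, let $\phi_r$ be the probability measure on $\mathbb Z^d$ proportional to $e^{-|x|_1/r}$. Then
$$\phi_r\le Cr^{-d},\qquad \phi_r\ge cr^{-d}\text{ on }B_{2r},\qquad \phi_r\le C\phi_{2r},$$
and $|\phi_r(x)-\phi_r(y)|\le C\phi_r(x)/r$ for $x\sim y$. Constants in this section never depend on $r$, on time, or on the configuration.

We use three standard inequalities. The first is the Poincaré inequality
$$\operatorname{Var}_{\phi_r}f\le Cr^2\sum_x\phi_r(x)\sum_{y\sim x}(f(x)-f(y))^2. \tag{4.1}$$
It follows from Cheeger's inequality when $d=1$, and by tensorization in general. The second is the Gagliardo–Nirenberg inequality: for finitely supported $f\ge0$,
$$\sum_xf(x)^{2+4/d}\le C\Big(\sum_xf(x)^2\Big)^{2/d}\sum_{\text{edges }xy}(f(x)-f(y))^2. \tag{4.2}$$

For the third, let $H_e(t)\in[0,1]$ be predictable, with $\sum_eH_e$ bounded. Let $\Sigma$ be the sum of $H_e(t)$ over all rings $(e,t)$ in a fixed bounded time interval, and let $\widehat\Sigma=\int\sum_eH_e(t)\,dt$ over that interval. For $\Lambda>0$,
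$$\mathbb P(\Sigma>2\widehat\Sigma+\Lambda)\le e^{-\Lambda},\qquad\mathbb P(\widehat\Sigma>2\Sigma+2\Lambda)\le e^{-\Lambda}. \tag{4.3}$$
This follows from the exponential martingales of the Poisson process, since $e^H-1\le2H$ and $1-e^{-H}\ge H/2$.

**Proposition 4.2.** *For each $\kappa\in(0,\delta/2)$ there are $\varepsilon,C>0$ with the following property. Let $r\ge1$ and $|a|\le\delta-2\kappa$. Start the process from a deterministic configuration with*
$$U_0:=\sum_x\phi_r(x)(\xi_0(x)-a)^2\le\varepsilon .$$
*Then*
$$\mathbb P\Big(\sup_{r^2\le t\le4r^2}|\xi_t(o)-a|>\kappa\Big)\le CU_0/r. \tag{4.4}$$

*Proof.* *Step 1.* We first bound the effect of one ring. For $0\le l\le\kappa$, put
$$u=(|\xi-a|-l)_+\le1,\qquad\tilde u=u\wedge\kappa .$$
Let $F=\sum_x\zeta_x^2u_x^2$, where $\zeta\ge0$ is square summable. We claim that a ring of any edge $xy$ changes $F$ by at most
$$-\frac\mu4(\zeta_x^2+\zeta_y^2)(\tilde u_x-\tilde u_y)^2+4\mu(\zeta_x-\zeta_y)^2(u_x^2+u_y^2). \tag{4.5}$$

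If the edge is blocked, then $F$ does not change, and $\tilde u_x=\tilde u_y=\kappa$ by (2.1). If it is open, convexity shows that the new value of $u_x$ is at most $(1-\mu)u_x+\mu u_y$, and similarly at $y$. So the change of $F$ is at most
$$\mu(\zeta_x^2-\zeta_y^2)(u_y^2-u_x^2)-\mu(1-\mu)(\zeta_x^2+\zeta_y^2)(u_x-u_y)^2 .$$
Now (4.5) follows from $1-\mu\ge1/2$, from $|\tilde u_x-\tilde u_y|\le|u_x-u_y|$, and from
$$|\zeta_x^2-\zeta_y^2|\,|u_x^2-u_y^2|\le\tfrac14(\zeta_x^2+\zeta_y^2)(u_x-u_y)^2+4(\zeta_x-\zeta_y)^2(u_x^2+u_y^2).$$

*Step 2.* Let $U_t=\sum_x\phi_r(x)(\xi_t(x)-a)^2$ and $U^*=\sup_{t\le4r^2}U_t$. We may assume that $U_0>0$.

Apply (4.5) with $l=0$ and $\zeta=\sqrt{\phi_r}$. A ring of $xy$ raises $U$ by at most $C_1r^{-2}H_{xy}U_{t-}$, where $H_{xy}\in[0,1]$ is the share of $U_{t-}$ contributed by $x$ and $y$. These shares sum to at most $2d$. By Gronwall's inequality and (4.3),
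$$\mathbb P\big(U^*>U_0e^{C_1(16d+\lambda)}\big)\le e^{-\lambda r^2},\qquad\lambda>0. \tag{4.6}$$
Moreover, $e^{-2dC_1t/r^2}U_t$ is a supermartingale.

The event in (4.4) implies $U^*\ge\kappa^2\phi_r(o)\ge cr^{-d}$. Its probability is therefore at most $Cr^dU_0$. This proves (4.4) for bounded $r$, so from now on $r$ is large.

If $U_0\le r^{-4d}$, choose $\lambda$ in (4.6) so that $e^{C_1\lambda}=U_0^{-1/2}$. Then $U^*\le Cr^{-2d}<cr^{-d}$, except with probability
$$U_0^{\,r^2/(2C_1)}\le U_0^2\le U_0/r.$$
It remains to treat $r^{-4d}<U_0\le\varepsilon$. There it suffices to bound the probability in (4.4) by $r^{-4d-1}$.

*Step 3.* We set up De Giorgi's iteration. Let $\Lambda=(\log r)^2$ and, for $j\ge0$,
$$l_j=\tfrac\kappa2(1-2^{-j}),\qquad r_j=r(1+2^{-j}),\qquad t_j=r^2(1-2^{-j}),$$
$$u_j=(|\xi-a|-l_j)_+,\qquad Y_j=r^{-d-2}\int_{t_j}^{4r^2}\sum_{x\in B_{r_j}}u_j(t,x)^2\,dt .$$
Consider $j$ with $2^{j+2}\le r$. Choose $\zeta$ with values in $[0,1]$ and Lipschitz constant $2^{j+2}/r$, equal to $1$ on $B_{r_{j+1}}$ and to $0$ when $|x|_1\ge(r_j+r_{j+1})/2$. Every edge meeting the support of $\zeta$ lies in $B_{r_j}$.

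Use Step 1 with this $\zeta$ and $u=u_j$. Define
$$\Sigma_1=\sum_{\text{rings in }(t_j,4r^2]}(\zeta_x-\zeta_y)^2(u_x^2+u_y^2),\qquad
\Sigma_2=\sum_{\text{rings in }(t_{j+1},4r^2]}(\zeta_x^2+\zeta_y^2)(\tilde u_x-\tilde u_y)^2,$$
with each term evaluated just before the ring. The terms of $\Sigma_1$ are at most $C4^jr^{-2}$, and $\widehat\Sigma_1\le C4^jr^dY_j$. The terms of $\Sigma_2$ are at most $1$. By (4.3), after rescaling $\Sigma_1$, outside an event of probability $2e^{-\Lambda}$ we have
$$\Sigma_1\le C4^j(r^dY_j+\Lambda r^{-2}),\qquad\widehat\Sigma_2\le2\Sigma_2+2\Lambda. \tag{4.7}$$

Assume (4.7). Since $t_{j+1}-t_j=2^{-j-1}r^2$, there is $\tau\in[t_j,t_{j+1}]$ with $F(\tau)\le2^{j+1}r^dY_j$. Inequality (4.5) holds pathwise, so we may sum it from time $\tau$ on. This gives
$$\sup_{t_{j+1}\le t\le4r^2}F(t)+\Sigma_2\le C4^j(r^dY_j+\Lambda r^{-2}). \tag{4.8}$$

Let $f=\zeta\tilde u_j$ and $\gamma=2/d$. Then $\sum_xf_x^2\le F$ and
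$$\int_{t_{j+1}}^{4r^2}\sum_{\text{edges }xy}(f_x-f_y)^2\,dt\le2\widehat\Sigma_2+2\widehat\Sigma_1\le C4^j(r^dY_j+\Lambda).$$
By (4.2),
$$\int_{t_{j+1}}^{4r^2}\sum_xf_x^{2+2\gamma}\,dt\le\big(C4^j(r^dY_j+\Lambda)\big)^{1+\gamma}.$$
At a point of $B_{r_{j+1}}$ where $u_{j+1}>0$, we have $f\ge\kappa2^{-j-2}$ and $u_{j+1}\le1$. Since $d(1+\gamma)=d+2$, there is a constant $K>1$ such that
$$Y_{j+1}\le K^{j+1}\max(Y_j,\Lambda r^{-d})^{1+\gamma}. \tag{4.9}$$

*Step 4.* Define $y_{j+1}=K^{j+1}y_j^{1+\gamma}$. Then
$$\log y_j=(1+\gamma)^j\Big(\log y_0+\log K\sum_{i=1}^ji(1+\gamma)^{-i}\Big).$$
So we can fix $y_0>0$, independent of $r$, with $y_j\le\exp(-(1+\gamma)^j)$ for all $j$. Let $J$ be the first index with $y_J\le\Lambda r^{-d}$. Then $J\le C\log\log r$.

We have $Y_0\le CU^*$. By (4.6) with $\lambda=1$, we can choose $\varepsilon$ so that $Y_0\le y_0$, except with probability $e^{-r^2}$. Suppose that this holds, together with (4.7) for $0\le j\le J+1$. For large $r$, the excluded probability is at most
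$$e^{-r^2}+2(J+2)e^{-\Lambda}\le r^{-4d-1}.$$

By (4.9) and induction, $Y_j\le y_j$ for $j\le J$. Hence $Y_{J+1}\le K^{J+1}\Lambda^{1+\gamma}r^{-d-2}$. Now (4.8) with $j=J+1$ gives
$$\sup_{r^2\le t\le4r^2}u_{J+1}(t,o)^2\le(\log r)^Cr^{-2}\le\kappa^2/4 .$$
As $l_{J+1}\le\kappa/2$, the event in (4.4) does not occur. ∎

*Proof of Theorem 4.1.* Let $\phi_{1/2}$ be the unit mass at $o$, and let $r$ range over $\{1/2,1,2,4,\dots\}$. Put
$$W_r(t)=\sum_x\phi_r(x)w(\xi_t(x)),\qquad e_r(t)=\sum_x\phi_r(x)\Gamma_t(x).$$
Let $a_r(t)$ and $V_r(t)$ be the mean and variance of $\xi_t$ under $\phi_r$. We must show that $W_{1/2}(t)\to c_w$ a.s., where $c_w=\lim\mathbb Ew(\xi_t(o))$.

*Step 1.* We show that the configuration is nearly flat wherever $W_r$ is not small and $r^2e_r$ is small. Let $r\ge1$. If $g$ is Lipschitz and vanishes outside $I$, then (2.1) and (4.1) give
$$\operatorname{Var}_{\phi_r}g(\xi_t)\le C\operatorname{Lip}(g)^2r^2e_r(t). \tag{4.10}$$
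If $W_r>0$, choose $b\in I$ so that $g(z)=(z-b)w(z)$ satisfies $\sum_x\phi_r(x)g(\xi(x))=0$. We have
$$W_r\cdot(\xi-b)=g(\xi)-(w(\xi)-W_r)(\xi-b).$$
Apply (4.10) to $g$ and $w$, and use $|\xi-b|\le1$. This proves the first of the following bounds; the second holds because $w$ is Lipschitz:
$$W_r^2\,V_r\le Cr^2e_r,\qquad|w(a_r)-W_r|\le C\sqrt{V_r}. \tag{4.11}$$

*Step 2.* We show that, at late times, $W_r(t)$ varies slowly in both $t$ and $r$.

Wiener's ergodic theorem [19] says that the averages over $B_n$ of an integrable, stationary, ergodic field $X\ge0$ converge a.s. to $\mathbb EX$. Moreover, their supremum exceeds $\lambda$ with probability at most $C\,\mathbb EX/\lambda$. Each $\phi_r$ is a mixture of uniform measures on these balls. By (2.4) and monotonicity in $T$,
$$D_T:=\sup_r\int_T^\infty e_r(t)\,dt\longrightarrow0\quad\text{a.s. as }T\to\infty .$$

Write $W_r(t)=W_r(0)+\int_0^tb_r(s)\,ds+N_r(t)$, where $N_r$ is a martingale. By (3.2), a ring of an open edge $xy$ changes $W_r$ by
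$$\mu(\phi_r(x)-\phi_r(y))\big(w(\xi(y))-w(\xi(x))\big)+O\big((\phi_r(x)+\phi_r(y))(\xi(x)-\xi(y))^2\big).$$
The Cauchy–Schwarz inequality gives
$$|b_r|\le C\big(r^{-1}\sqrt{e_r}+e_r\big),\qquad\frac d{dt}\langle N_r\rangle\le Cr^{-d}e_r .$$
Both bounds also hold for $r=1/2$. By Doob's inequality and summation over $r$, the variable
$$N_T^*=\sup_r\sup_{s,t\ge T}|N_r(t)-N_r(s)|$$
has second moment at most $C\int_T^\infty\mathbb E\Gamma_t(o)\,dt$. It is monotone in $T$, so it tends to $0$ a.s. Therefore, for all $r$ and all $T\le s\le t\le s+32r^2$,
$$|W_r(t)-W_r(s)|\le\epsilon_T:=C\big(\sqrt{D_T}+D_T\big)+N_T^*, \tag{4.12}$$
and $\epsilon_T\to0$ a.s.

Since $\phi_r\le C\phi_{2r}$, (4.10) gives $|W_r(s)-W_{2r}(s)|\le Cr\sqrt{e_{2r}(s)}$. Some $s\in[t,t+r^2]$ has $r^2e_{2r}(s)\le D_t$. Together with (4.12), this shows that
$$\sup_r|W_r(t)-W_{2r}(t)|\longrightarrow0\quad\text{a.s. as }t\to\infty. \tag{4.13}$$

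Let $R=R(t)$ be the dyadic scale with $8R^2\le t<32R^2$. For fixed $T$, the ergodic theorem gives $W_{R(t)}(T)\to\mathbb Ew(\xi_T(o))$ a.s. Apply (4.12) with $s=T$, and then let $T\to\infty$ through the integers. We obtain
$$W_{R(t)}(t)\longrightarrow c_w\quad\text{a.s.} \tag{4.14}$$

*Step 3.* We control the failures of Proposition 4.2. Fix $\beta\in(0,1/4)$. Choose $\kappa\in(0,\delta/2)$ so small that $\kappa\|w'\|_\infty\le\beta$, and that $w(a)\ge\beta$ implies $|a|\le\delta-2\kappa$. Take $\varepsilon$ from Proposition 4.2.

For $r\ge1$, call the pair $(r,s)$ *exceptional* if
$$W_r(s)\ge\beta,\qquad w(a_r(s))\ge\beta,\qquad V_r(s)\le\varepsilon, \tag{4.15}$$
and yet $|\xi_t(o)-a_r(s)|>\kappa$ for some $t\in[s+r^2,s+4r^2]$. By the Markov property, (4.4) and (4.11),
$$\mathbb P\big((r,s)\text{ is exceptional}\big)\le Cr^{-1}\,\mathbb E[V_r(s);\,W_r(s)\ge\beta]\le Cr\,\mathbb E\Gamma_s(o).$$
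Hence
$$\sum_{r\ge1}r^{-2}\operatorname{Leb}\{s:(r,s)\text{ is exceptional}\}$$
has finite expectation, the sum being over dyadic $r$. It follows that
$$\sup_{r\ge1}r^{-2}\operatorname{Leb}\{s\ge T:(r,s)\text{ is exceptional}\}\longrightarrow0\quad\text{a.s.} \tag{4.16}$$

*Step 4.* Fix an outcome for which all these limits hold. Suppose that $|w(\xi_t(o))-c_w|\ge4\beta$ along a sequence $t\to\infty$. Let $h$ be the midpoint of these two nonnegative numbers. Then $h\ge2\beta$ and $|w(\xi_t(o))-h|\ge2\beta$.

By (4.13) and (4.14), the sequence $W_1(t),W_2(t),\dots,W_{R(t)}(t)$ goes from $w(\xi_t(o))+o(1)$ to $c_w+o(1)$ in steps of size $o(1)$. So $W_r(t)=h+o(1)$ for some $1\le r\le R(t)$.

The interval $[t-4r^2,t-r^2]$ has length $3r^2$ and lies in $[t/2,\infty)$. The times $s$ in it with $r^2e_r(s)>D_{t/2}$ have measure at most $r^2$. The exceptional ones have measure $o(r^2)$, by (4.16). Choose $s$ of neither kind. By (4.12) and (4.11),
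$$W_r(s)=h+o(1),\qquad V_r(s)=o(1),\qquad w(a_r(s))=h+o(1).$$
So (4.15) holds for large $t$. As $(r,s)$ is not exceptional, $|\xi_t(o)-a_r(s)|\le\kappa$. This gives $|w(\xi_t(o))-h|\le\beta+o(1)$, a contradiction.

Since $\beta$ is arbitrary, $w(\xi_t(o))\to c_w$ a.s. Theorem 3.1 and Proposition 3.2 finish the proof. ∎

**Remark 4.3.** At $t=0$, condition (3.1) reads $\theta>1/2+\mathbb E|\eta_0(o)-1/2|$, and it implies $m\in I$. This is a sufficient condition for weak consensus found in [14]. Theorem 4.1 shows that it gives strong consensus, for every initial law on $[0,1]$.

## 5. Consensus thresholds

In this section the initial opinions are uniform, and all constants are absolute.

**Theorem 5.1.** *There is a constant $C$ such that, for all $d\ge2$ and $\mu\in(0,1/2]$, every opinion $\eta_t(x)$ on $\mathbb Z^d$ converges a.s. to $1/2$ if either*

(i) *$\theta\ge3/4-\mu/20$, or*

(ii) *$\theta>1/2+C\sqrt{\log d/(\mu d)}$.*

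We need three estimates. The first shows that $\mathbb E|\xi_t(o)|$ drops below its initial value $1/4$.

**Proposition 5.2.** *The following hold on every Cayley graph.*

(i) *If $\theta\ge0.7$, then $\lim_t\mathbb E|\xi_t(o)|<1/4-\mu/20$.*

(ii) *Let $c_0=1/160000$ and $t_0=1/(80\mu k)$. For all $\theta>1/2$ and $t\ge t_0$, we have $\mathbb E|\xi_t(o)|\le1/4-c_0$.*

*Proof.* Use (2.3) with $f(z)=|z|$. No ring increases $|a|+|b|$. If $ab<0$ and the edge is open, a ring lowers $|a|+|b|$ by
$$2\min(|a|,|b|,\mu|a-b|)\ge4\mu\min(|a|,|b|).$$

(i) With probability $e^{-(2k-1)t}$, no edge meeting $o$ or $y$ has rung by time $t$. Keeping only this event and integrating over $t$, we find that the total decrease is at least
$$\frac{k}{2(2k-1)}\cdot8\mu\iint_{\substack{0\le a,b\le1/2\\a+b\le0.7}}\min(a,b)\,da\,db\ \ge\ 2\mu\Big(\frac1{24}-\frac{63}{4000}\Big)>\frac\mu{20}.$$

(ii) With probability $1/100$, both $\xi_0(o)$ and $-\xi_0(y)$ lie in $[1/10,1/5]$. Let $N$ count the rings at edges meeting $o$ or $y$ up to time $t_0$. Then $\mathbb E[\mu N]\le1/40$, so $\mu N<1/20$ with probability at least $1/2$, independently of $\xi_0$.

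Each ring moves an opinion by at most $\mu$. So on both events, $\xi_t(o)$ and $-\xi_t(y)$ lie in $[1/20,1/4]$ for $t\le t_0$, and the edge is open. The decrease by time $t_0$ is at least $t_0\cdot\frac k2\cdot\frac1{200}\cdot\frac\mu5=c_0$. ∎

The second estimate bounds correlations between neighbors. Let $\rho$ be the norm on $\ell^2(G)$ of the simple random walk operator. The bound by $\rho$ below is well known; see [18]. We include the proof because it also gives the bound for $\mathbb Z^d$.

**Proposition 5.3.** *Let $X,X'$ be square integrable functions of the vertex labels, and let $X'_y$ be the translate of $X'$ by $y$. Then*
$$\frac1k\sum_{y\sim o}|\operatorname{Cov}(X,X'_y)|\le\lambda\|X\|_2\|X'\|_2$$
*with $\lambda=\rho$. If $G=\mathbb Z^d$ and $X,X'$ depend only on the labels in $B_n$, one may take $\lambda=\sqrt{2n/d}$.*

*Proof.* Write the orthogonal Hoeffding decomposition $X-\mathbb EX=\sum_AX^A$ over finite nonempty sets $A$ of vertices. Define $f\ge0$ by
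$$f(x)^2=\sum_{A\ni x}\|X^A\|_2^2/|A|.$$
Then $\|f\|_2\le\|X\|_2$. Define $f'$ from $X'$ in the same way. By orthogonality and the Cauchy–Schwarz inequality,
$$|\operatorname{Cov}(X,X'_y)|\le\sum_A\|X^A\|_2\,\|(X')^{y^{-1}A}\|_2\le\sum_xf(x)f'(y^{-1}x).$$
Averaging over $y\sim o$ proves the first claim.

In the second case, $f$ and $f'$ are supported in $B_n$. A vertex of $B_n$ has at most $n$ neighbors closer to $o$, and at most $2d$ neighbors farther from $o$. Split the ordered pairs $x\sim z$ according to which vertex is closer. The Cauchy–Schwarz inequality gives
$$\sum_x\sum_{z\sim x}f(x)f'(z)\le2\sqrt{2dn}\,\|f\|_2\|f'\|_2 .$$
Now divide by $2d$. ∎

For the third estimate, let $a=\xi_t(o)$ and $b=\xi_t(Y)$, where $Y$ is an independent uniform neighbor of $o$. The pair $(a,b)$ is exchangeable, and $a$ has a symmetric law. Also $a\ne0$ a.s., because $a$ is one of countably many convex combinations of the initial opinions. Put
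$$\mathcal E_t=\mathbb E[(a-b)^2;\,|a-b|\le\theta]=\mathbb E\Gamma_t(o)/k .$$

**Proposition 5.4.** *Let $t\ge t_0$, $\lambda\le1/4$ and $\varepsilon\ge0$. Suppose that for all functions $f,g$ bounded by $1$,*
$$|\operatorname{Cov}(f(a),g(b))|\le\lambda\|f(a)\|_2\|g(b)\|_2+\varepsilon. \tag{5.1}$$
*Then, for an absolute constant $C_*$,*
$$\mathbb P(|a-b|>\theta)+v_t\le C_*(\mathcal E_t+\lambda^2+\varepsilon).$$

*Proof.* Let $\sigma,\sigma'$ be the signs of $a,b$. Put $X=|a|-\mathbb E|a|$, $X'=|b|-\mathbb E|b|$ and $z=\|X\|_2$. An edge with equal signs is open, so
$$\mathcal E_t\ge\tfrac12\mathbb E[(X-X')^2(1+\sigma\sigma')]=z^2-\mathbb E[XX']+\mathbb E[X^2\sigma\sigma']-\mathbb E[X\sigma X'\sigma'].$$
The variables $X$, $\sigma$, $X\sigma$ and $X^2\sigma$ have mean zero, and $|X|\le1/2$. By (5.1),
$$\mathcal E_t\ge(1-2\lambda)z^2-\lambda z/2-3\varepsilon\ge z^2/4-\lambda^2/4-3\varepsilon .$$

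A blocked edge has an endpoint with $|\xi|>1/4$. By Proposition 5.2(ii) and Chebyshev's inequality,
$$\mathbb P(|a-b|>\theta)\le2z^2/c_0^2\le C(\mathcal E_t+\lambda^2+\varepsilon).$$
Finally, (5.1) gives
$$2(1-\lambda)v_t-2\varepsilon\le\mathbb E(a-b)^2\le\mathcal E_t+\mathbb P(|a-b|>\theta).\qquad∎$$

*Proof of Theorem 5.1.* By Theorem 4.1, we only need to verify (3.1). In case (i), this is Proposition 5.2(i).

For (ii), put
$$t_1=t_0+\frac{C_*\log d}{\mu d},\qquad n=\lceil2e^2dt_1+2\log d\rceil,\qquad\lambda=\sqrt{2n/d}.$$
Then $\lambda^2\le C\log d/(\mu d)$. We claim that
$$v_{t_1}\le C\frac{\log d}{\mu d}. \tag{5.2}$$
This is trivial if $\lambda>1/4$, so assume that $\lambda\le1/4$.

For $t\le t_1$, compare $\xi_t(o)$ with the value computed using only the edges inside $B_n$. By (2.2), they differ with probability at most $(2edt/n)^n\le e^{-n}\le d^{-2}$. Proposition 5.3 therefore gives (5.1) with $\varepsilon=C/d$. By (2.4) and Proposition 5.4, on $[t_0,t_1]$,
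$$v_t'\le-\mu d\,\mathcal E_t\le-\frac{\mu d}{C_*}\big(v_t-C_*(\lambda^2+\varepsilon)\big).$$
Thus $v_{t_1}\le C_*(\lambda^2+\varepsilon)+1/d$, which proves (5.2). Since $\mathbb E|\xi_{t_1}(o)|\le\sqrt{v_{t_1}}$, (3.1) follows. ∎

## 6. Consensus on nonamenable graphs

On $\mathbb Z^d$, the correlation bound of Proposition 5.3 is useful only for a limited time. When $\rho$ is small it is useful at all times, and we reach the value $1/2$ exactly. By Kesten's theorem, $\rho<1$ precisely when the group is nonamenable. The $k$-regular tree is a Cayley graph with $\rho=2\sqrt{k-1}/k$; see [15].

**Theorem 6.1.** (i) *The conclusions of Theorem 4.1 hold on every Cayley graph with $\rho<1$.*

(ii) *There is an absolute constant $\rho_0>0$ with the following property. If $\rho\le\rho_0$ and the initial opinions are uniform, then for every $\theta>1/2$ and $\mu\in(0,1/2]$, all opinions converge a.s. to $1/2$. In particular, this holds on all regular trees of sufficiently large degree.*

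*Proof.* (i) Use the notation $a,b$ of Section 5. By Proposition 5.3 and (2.1),
$$2(1-\rho)\operatorname{Var}w(\xi_t(o))\le\mathbb E(w(a)-w(b))^2\le\|w'\|_\infty^2\,\mathcal E_t .$$
By (2.4), it follows that
$$\int_0^\infty\big(w(\xi_t(o))-\mathbb Ew(\xi_t(o))\big)^2dt<\infty\quad\text{a.s.}$$

The proof of (4.12) for the single scale $r=1/2$ works on any Cayley graph, with $D_T=\int_T^\infty\Gamma_t(o)\,dt$. So the oscillation of $w(\xi_\cdot(o))$ on $[t,t+1]$ tends to $0$ a.s. These two facts give $w(\xi_t(o))\to c_w$ a.s., and Proposition 3.2 applies.

(ii) Let $\rho\le1/4$, and suppose that case (B) of Theorem 3.1 holds. Condition (5.1) holds at all times with $\lambda=\rho$ and $\varepsilon=0$. In particular, $a$ and $b$ have opposite signs with probability at least $(1-\rho)/2\ge3/8$.

On that event, either the edge is blocked, or one of $|a|,|b|$ is less than $\delta/2$, or the edge is open with $|a-b|\ge\delta$. By Proposition 5.4, for $t\ge t_0$,
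$$\tfrac38\le C_*(\mathcal E_t+\rho^2)+2\,\mathbb P(|a|<\delta/2)+\mathcal E_t/\delta^2 .$$
Let $t\to\infty$ along a sequence on which $\mathcal E_t\to0$. By (B), we get $3/8\le C_*\rho^2$. This is impossible if $\rho_0$ is small enough. So (A) holds, and part (i) gives a.s. convergence. ∎

**Remark 6.2.** (i) We have not proved the full conjecture of [9]. For a fixed $d\ge2$, the values of $\theta$ between $1/2$ and the bounds of Theorem 5.1 remain open. Theorem 4.1 reduces each of them to inequality (3.1), which concerns one vertex at one finite time.

(ii) Our method says nothing about $\theta\le1/2$, where the interval of moderate opinions is empty. In particular, we do not prove that consensus fails for $\theta<1/2$ on the graphs of Theorems 5.1 and 6.1.
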